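\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\K}{{\sf K}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Minimum Bit Energy of On-Off Frequency-Shift-Keying with Limited Peak-to-Average Power Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $M$-ary On-Off Frequency-Shift-Keying (OOFSK) with duty factor $\nu$ is received by energy detection, the bit energy is known to diverge at zero spectral efficiency, and its minimum has been left to numerical computation. This paper determines the gap between that minimum and $-1.59$ dB, with the exact constant, as $L=\log(M/\nu)$ grows. The fading may have any distribution of finite power. The result holds for every relation between $M$ and $\nu$ if the fading is memoryless or its magnitude is known at the receiver. It holds for all stationary fading and side information if the peak-to-average power ratio (PAR) is fixed. An example shows that some such restriction is necessary. The relative gap is asymptotic to $(\log L)/(2L)$ without fading and to $(\log L)^2/((1+\K)L)$ in unknown Rician fading with Rician factor $\K$. The smallest gap over all signals with the same bandwidth and PAR is also found. In unknown Rician fading, OOFSK attains it exactly when $M\le\nu^{-1-o(1)}$. For finite $M$ and $\nu$, it is shown that the duty cycle can be eliminated by using $\lceil eM/\nu\rceil$ tones. Finally, when the phase carries information, the minimum bit energy in unknown Rician fading is shown to occur at zero spectral efficiency if and only if $M/\nu\le(1+\K)^2$, and a related conjecture of Gursoy, Poor and Verd\'u is proved.

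\medskip
\noindent\emph{Keywords:} Frequency-shift keying, On-Off keying, fading channels, energy detection, minimum bit energy, peak-to-average power ratio, wideband regime.
\end{abstract}

\section{Introduction}

A transmitter that runs on a small battery is judged by the energy it spends on each bit. In white Gaussian noise, the received bit energy normalized to the noise level cannot be smaller than
\[
\log_e 2=-1.59\text{ dB}.
\]
Golay \cite{Golay} and Turin \cite{Turin} showed that orthogonal signals approach this value, and Jacobs \cite{Jacobs} and Pierce \cite{Pierce} showed that frequency-shift keying (FSK) does so under unknown fading as well. Verd\'u \cite{Verdu} proved that the limit does not depend on channel knowledge, but that a receiver with imperfect knowledge reaches it only with signals of unbounded peakedness. An actual system has finitely many tones and a finite peak-to-average power ratio (PAR). It is natural to ask how much energy these two restrictions cost.

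Stark \cite{Stark} observed numerically that noncoherent FSK is most efficient at a nonzero rate. Gursoy, Poor and Verd\'u \cite{GPV} studied $M$-ary On-Off FSK (OOFSK) with duty factor $\nu$, whose PAR is $1/\nu$. They proved that, with energy detection and fixed $\nu$, the capacity has zero derivative at zero signal-to-noise ratio \cite[Prop.~5]{GPV}. The minimum bit energy therefore occurs at a nonzero spectral efficiency. Derivatives at the origin do not describe this point, and they evaluated it numerically. Gursoy \cite{Gursoy} obtained similar conclusions for hard decisions and observed that the minimum decreases very slowly with $M$. For phase-modulated signals in Rician fading, \cite{GPV} and \cite{GPV2} give a sufficient condition for the minimum to occur at a nonzero spectral efficiency, and \cite{GPV2} conjectures a converse for large Rician factors.

The closest analytical results concern the scalar memoryless Rayleigh channel with only an average power constraint. Zheng, Tse and M\'edard \cite{ZTM} balanced the two losses of On-Off keying in that channel. They placed the pulse energy between $\log(1/\snr)/\log\log(1/\snr)$ and $\log(1/\snr)$. Ray, M\'edard and Zheng \cite{RMZ} treated several antennas, and Rezki, Haccoun and Gagnon \cite{RHG} derived an equation for the best pulse energy. These analyses use the explicit form of the Rayleigh likelihood. Sethuraman and Hajek \cite{SH} expressed the capacity per unit energy of peak-limited Rayleigh channels with memory through the information that the receiver acquires about the fading. Luo, M\'edard and Zheng \cite{LMZ} studied FSK with several simultaneous tones.

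In this paper, we find the asymptotically exact distance from $-1.59$ dB under a PAR limit, for an arbitrary fading distribution. We do so both for OOFSK and for the best of all signals. Section \ref{sec:model} describes the channel. Section \ref{sec:energy} treats energy detection and contains the main results, Propositions \ref{prop:main} and \ref{prop:all}. Section \ref{sec:phase} treats joint frequency and phase modulation and proves the conjecture of \cite{GPV2}. Section \ref{sec:conc} concludes, and the longer proofs are in the appendices.

\section{Channel Model}\label{sec:model}

We use the flat-fading model of \cite{GPV}, in the form seen at the outputs of the $M$ correlators. In the $k$th symbol interval,
\begin{equation}\label{eq:model}
Y_{k,i}=U_{k,i}+n_{k,i},\qquad U_{k,i}=h_k\sqrt{x_{k,i}}\,e^{j\theta_{k,i}},\qquad 1\le i\le M.
\end{equation}
Here $x_{k,i}\ge0$ is the energy placed on tone $i$, and the noise samples are i.i.d.\ circularly symmetric complex Gaussian with unit variance. We write $|\x_k|=\sum_i x_{k,i}$ and $g_k=|h_k|^2$, and $g$ denotes a generic $g_k$. We normalize $E\{g\}=1$, so that all energies are received energies.

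The receiver observes side information $S=(S_k)_{k\in\mathbb Z}$. The process $(h_k,S_k)$ is stationary and independent of the input and the noise. The choice $S_k=g_k$ gives perfect knowledge of the magnitudes, and a constant $S$ gives no knowledge. In Rician fading, $h_k$ is proper Gaussian with mean $d$ and variance $\gamma^2>0$, and $\K=|d|^2/\gamma^2$. Thus $\gamma^2=1/(1+\K)$. Logarithms are natural.

In OOFSK, each $\x_k$ is zero with probability $1-\nu$. Otherwise it has a single nonzero entry, equal to the pulse energy $\eta=\snr/\nu$. Successive symbols may be dependent. An energy detector retains $R_{k,i}=|Y_{k,i}|^2$. As in \cite{GPV}, capacity is expressed as a normalized mutual information,
\begin{equation}\label{eq:cap}
C_{M,\nu}(\snr)=\limsup_{m\to\infty}\frac1m\sup I(\x^m;\R^m\,|\,S),
\end{equation}
with the supremum taken over OOFSK inputs. The minimum received bit energy is
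\begin{equation}\label{eq:delta}
\frac{E_b^r}{N_0}_{\min}=\frac{\log 2}{1-\delta(M,\nu)},\qquad
\delta(M,\nu)=\inf_{\snr>0}\left\{1-\frac{C_{M,\nu}(\snr)}{\snr}\right\}.
\end{equation}
We call $\delta$ the \emph{gap}. Throughout,
\[
N=\frac M\nu,\qquad L=\log N,\qquad \lambda=\sqrt{\frac{\log L}{L}}.
\]
Asymptotic statements about the gap refer to a fixed law of $(h,S)$ and to any sequence of pairs $(M,\nu)$ with $N\to\infty$. The symbol $\sim$ means that the ratio tends to one.

The law of the energies does not depend on the phases. For energy detection we may therefore take the $\theta_{k,i}$ to be i.i.d.\ uniform and unknown to the receiver. Then $I(\x^m;\R^m|S)=I(\x^m;\Y^m|S)$. Let $Q$ be the law of the noise vector in one symbol interval, and put
\[
A_m=I(\U^m;\Y^m\,|\,\x^m,S),\qquad D_m=D(P_{\Y^m|S}\,\|\,Q^{m}\,|\,P_S).
\]
The divergence decomposition of mutual information used in \cite{Verdu} gives $I(\U^m;\Y^m|S)=E\|\U^m\|^2-D_m$. By the chain rule, every input of finite energy satisfies
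\begin{equation}\label{eq:identity}
I(\x^m;\Y^m\,|\,S)=\sum_{k=1}^m E|\x_k|-A_m-D_m.
\end{equation}

We use two published facts. The first is the Donsker--Varadhan inequality \cite{DV}, $D(P\|Q)\ge E_P\{F\}-\log E_Q\{e^F\}$. The second is the I-MMSE identity \cite{GSV}. If $\mathbf Z$ is a complex vector of finite power and the standard complex Gaussian vector $\mathbf n$ is independent of $(\mathbf Z,W)$, then
\begin{equation}\label{eq:immse}
\frac{\mathrm d}{\mathrm dt}I(\mathbf Z;\sqrt t\,\mathbf Z+\mathbf n\,|\,W)=\mmse(\mathbf Z\,|\,\sqrt t\,\mathbf Z+\mathbf n,W).
\end{equation}
The minimum mean-square error on the right is nonincreasing in $t$.

To describe $A_m$, let $Z_k=\sqrt{g_k}\,e^{j\theta_k}$ with i.i.d.\ uniform phases, and let $V_k(t)=\sqrt t\,Z_k+n_k$. Define
\begin{gather}
J(\eta)=\int_0^\eta \mmse\big(Z_0\,\big|\,S,(V_k(t))_{k\in\mathbb Z}\big)\ud t
=\lim_{m\to\infty}\frac1m I(Z^m;V^m(\eta)\,|\,S),\label{eq:J}\\
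J_0(\eta)=I(Z_0;V_0(\eta)\,|\,g_0),\qquad J_1(\eta)=I(Z_0;V_0(\eta)\,|\,S).\nonumber
\end{gather}
The second equality in (\ref{eq:J}) follows from (\ref{eq:immse}), stationarity and martingale convergence. Each of the three functions is concave and nondecreasing, vanishes at zero, and has derivative at most $1/(1+\eta)$. In particular, its ratio to $\eta$ is nonincreasing. Comparison of the estimation errors gives $J_0\le J\le J_1$.

We call the fading \emph{conditionally memoryless} if the $g_k$ are independent given $S$, in which case $J=J_1$. Both energy-detection models of \cite{GPV} have this property: stationary fading with known magnitudes, and unknown i.i.d.\ Rician fading. We write $\phi$ for $J_0$ in the unfaded channel $g\equiv1$, so that in general $J_0(\eta)=E\{\phi(g\eta)\}$.

Our results are stated in terms of
\begin{equation}\label{eq:Psi}
\Psi(L)=\inf_{\eta>0}\left\{\frac{J(\eta)}{\eta}+\Lambda\Big(\frac L\eta\Big)\right\},
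\qquad \Lambda(u)=E\{(g-u)^+\}.
\end{equation}
The functions $\Psi_0$ and $\Psi_1$ are defined in the same way from $J_0$ and $J_1$.

\begin{lemma}\label{lem:basic}
Let $p=P(g>0)$.
\begin{enumerate}
\item[(a)] As $\eta\to\infty$, $\phi(\eta)=\frac12\log(4\pi\eta/e)+O(1/\eta)$, $J_0(\eta)\sim\frac p2\log\eta$, and $J_1(\eta)\le p\log\eta+O(1)$.
\item[(b)] $\Psi(L)$ is nonincreasing and tends to zero, and $L\Psi(L)$ is positive and nondecreasing for $L>0$. If the expression minimized in (\ref{eq:Psi}) tends to zero along $\eta=\eta(L)$, then $\eta\to\infty$. The same holds for $\Psi_0$ and $\Psi_1$.
\item[(c)] $\Psi_1(L)\le(1+o(1))\Psi_0(L/2)\le(2+o(1))\Psi_0(L)$.
\end{enumerate}
\end{lemma}
\pf See Appendix \ref{app:basic}.

\medskip
By part (b), $\Psi(L)\ge\Psi(1)/L$ for $L\ge1$, and $L'\sim L$ implies $\Psi(L')\sim\Psi(L)$.

\section{Minimum Bit Energy of $M$-ary OOFSK Signaling with Energy Detection}\label{sec:energy}

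\subsection{Finite Number of Tones}

We begin with bounds that hold for all $M$, $\nu$ and $\snr$. They show that the capacity per pulse is governed by the single parameter $N$. Given $S$, the likelihood ratio of an active tone to a silent one is
\[
f(r)=E\big\{e^{-g\eta}I_0(2\sqrt{g\eta r})\,\big|\,S\big\}.
\]
With $R=|\sqrt{g\eta}+n|^2$, let
\[
G(N,\eta)=E\left\{\log\frac{Nf(R)}{N-1+f(R)}\right\}.
\]
This is the conditional divergence from the law of an active tone to the mixture that gives that law weight $1/N$. It is nonnegative, convex in $1/N$ and zero at $N=1$, and hence nondecreasing in $N$.

\begin{proposition}\label{prop:finite}
Assume that the fading is conditionally memoryless. Then, for all $M\ge1$, $0<\nu\le1$ and $\eta>0$,
\begin{equation}\label{eq:sandwich}
G(N,\eta)\le\frac{C_{M,\nu}(\nu\eta)}{\nu}\le G(eN,\eta).
\end{equation}
Neither of the factors $1$ and $e$ multiplying $N$ can be improved.
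\end{proposition}

\pf Given $S$ the channel is memoryless. By concavity and symmetry, independent symbols with equiprobable tones are optimal. We fix $S$, prove both bounds for one symbol, and then average over $S$. Let $E_0$ and $E_1$ denote expectation on a silent and an active tone.

The output has density $1-\nu+N^{-1}\sum_i f(R_i)$ relative to pure noise. Discard the nonnegative contribution of the silent symbol to the mutual information, and apply Jensen's inequality to the $M-1$ silent tones. Since $E_0\{f\}=1$, we get
\[
\frac{I(\x;\R)}\nu\ge E_1\left\{\log\frac{f}{1-\nu+(M-1)/N+f/N}\right\}
=E_1\left\{\log\frac{Nf}{N-1+f}\right\}.
\]

For the upper bound, put $v=(f-1)/N$, so that $v\ge-1$ and $E_0\{v\}=0$. Given $\x$, the tones are independent and the law of $R_i$ depends only on $x_i$. Hence
\[
\frac{I(\x;\R)}\nu\le N\,I(x_1;R_1)=E_1\{\log f\}-NE_0\{(1+v)\log(1+v)-v\}.
\]
For either sign of $v$, the function $s\mapsto v\log(1+ve^s)$ is convex on $s<0$. Since $\int_0^1\log t\ud t=-1$,
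\[
(1+v)\log(1+v)-v=\int_0^1 v\log(1+tv)\ud t\ge v\log(1+v/e).
\]
Also, $E_0\{\log(1+v/e)\}\le0$ and $1+Nv=f$. Therefore $I(\x;\R)/\nu\le E_1\{\log f-\log(1+v/e)\}$, whose average is $G(eN,\eta)$.

Finally, let $\eta\to\infty$ in the unfaded channel. Then $G(cN,\eta)\to\log(cN)$, while the capacity per pulse tends to $\log N+\frac{1-\nu}{\nu}\log\frac1{1-\nu}$. The last term is $0$ at $\nu=1$ and tends to $1$ as $\nu\to0$. \eop

\begin{remark}\rm
By (\ref{eq:sandwich}), ordinary FSK with $\lceil eN\rceil$ tones carries at least as much information per pulse as OOFSK, at every pulse energy. The PAR can thus be reduced to one with no increase in bit energy, and the spectral efficiency falls by a factor of at most $\lceil eN\rceil/N$. For $\nu=1$, the lower bound in (\ref{eq:sandwich}) is known from work on pulse-position modulation; see \cite{HKMM} and \cite{Jarzyna}.
\end{remark}

\subsection{General Fading and Receiver Side Information}

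We now determine the minimum in (\ref{eq:delta}).

\begin{proposition}\label{prop:main}
For arbitrary stationary fading and side information, as $M/\nu\to\infty$,
\begin{equation}\label{eq:main}
\big(1-O(\lambda^2)\big)\Psi(L)\le\delta(M,\nu)\le\big(1+(2+o(1))\lambda\big)\Psi_1(L).
\end{equation}
Moreover, as $M\to\infty$, uniformly in $\nu$,
\begin{equation}\label{eq:main2}
\delta(M,\nu)\le(1+o(1))\Psi(\log M).
\end{equation}
Consequently,
\begin{equation}\label{eq:main3}
\delta(M,\nu)\sim\Psi\Big(\log\frac M\nu\Big)
\end{equation}
under either of the following conditions:
\begin{enumerate}
\item[(i)] $J(\eta)\sim J_1(\eta)$ as $\eta\to\infty$, which holds for all conditionally memoryless fading;
\item[(ii)] $\log(1/\nu)=o(\log M)$, which holds whenever the PAR is fixed.
\end{enumerate}
\end{proposition}
\pf See Appendix \ref{app:main}.

\begin{remark}\rm
The term $J(\eta)/\eta$ in (\ref{eq:Psi}) is the fraction of the pulse energy that informs the receiver about the channel and not about the message. It is the only loss present in the peak-limited result \cite[Prop.~6]{GPV}, and it favors strong pulses. The term $\Lambda(L/\eta)$ is the cost of the PAR limit. The position of a pulse conveys only about $L$ nats, so received energy in excess of $L$ is wasted. For unknown i.i.d.\ Rayleigh fading the two terms are $\log(1+\eta)/\eta$ and $e^{-L/\eta}$, which is the tradeoff found for On-Off keying in \cite{ZTM}, \cite{RMZ} and \cite{RHG}.
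\end{remark}

\subsection{Rician and Unfaded Channels}

Let $q$ be the nonincreasing rearrangement of $g$ on $(0,1)$. Then $\int_0^\epsilon q(t)\ud t$ is the share of the received energy that arrives during the strongest fraction $\epsilon$ of the channel states.

\begin{proposition}\label{prop:explicit}
\begin{enumerate}
\item[(a)] If all moments of $g$ are finite and $J(\eta)\sim\beta\log\eta$ with $\beta>0$, then
\[
\Psi(L)\sim\int_0^{\beta(\log L)/L}q(t)\ud t .
\]
\item[(b)] In Rician fading,
\begin{equation}\label{eq:rician}
\delta(M,\nu)\sim\frac{\beta}{1+\K}\,\frac{(\log L)^2}{L}.
\end{equation}
Here $\beta=\frac12$ if the receiver knows the magnitudes. If it has no side information and $h_k-d$ is a proper Gaussian process with almost everywhere positive spectral density (for example, i.i.d.), then $\beta=1$. In both cases every optimal pulse energy satisfies $\eta\sim(1+\K)L/\log L$.
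\item[(c)] In the unfaded Gaussian channel,
\begin{equation}\label{eq:unfaded}
\delta(M,\nu)=\frac{\log(4\pi L/e)}{2L}\,\big(1+(2+o(1))\lambda\big),
\end{equation}
and every optimal pulse energy satisfies $\eta=L-(2+o(1))\sqrt{L\log L}$. The constant $2$ in (\ref{eq:main}) cannot be reduced.
\end{enumerate}
\end{proposition}
\pf See Appendix \ref{app:explicit}.

\medskip
The spectral efficiency at the minimum is $(1-\delta)\eta/(N\log2)$ bits/s/Hz, so parts (b) and (c) also locate the best operating point. Note that knowledge of the magnitudes halves the gap in Rician fading but does not change its order.

\subsection{Arbitrary Signals with Limited Peak-to-Average Power Ratio}

We next ask whether other signals do better with the same receiver, bandwidth and PAR. Define $\delta^*(M,\nu)$ as in (\ref{eq:cap}) and (\ref{eq:delta}), with the supremum taken over all inputs that satisfy
\begin{equation}\label{eq:class}
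E|\x_k|\le\snr,\qquad |\x_k|\le\snr/\nu\quad\text{almost surely},\qquad\text{for all }k.
\end{equation}
The PAR is measured here on symbol energies. Any number of amplitude levels and of simultaneous tones is allowed.

\begin{proposition}\label{prop:all}
Under condition (i) or (ii) of Proposition \ref{prop:main},
\begin{equation}\label{eq:all}
\delta^*(M,\nu)\sim\min\left\{\Psi\Big(\log\frac M\nu\Big),\ \Psi_0(\log M)\right\}.
\end{equation}
The better of OOFSK and multitone FSK achieves this gap. The lower bound on $\delta^*$ contained in (\ref{eq:all}) holds without either condition.
\end{proposition}
\pf See Appendix \ref{app:all}.

\begin{remark}\rm
If the receiver knows the magnitudes, then $\Psi=\Psi_0$, and OOFSK is asymptotically optimal. By Lemma \ref{lem:basic}(c), it is also asymptotically optimal for all conditionally memoryless fading when $M\le1/\nu$. For the unknown Rician fading of Proposition \ref{prop:explicit}(b),
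\[
\frac{\delta(M,\nu)}{\delta^*(M,\nu)}=\max\left\{1,\frac{2\log M}{\log(M/\nu)}\right\}+o(1).
\]
Hence OOFSK is asymptotically optimal in this channel exactly when $M\le\nu^{-1-o(1)}$. At a fixed PAR its gap is twice the best possible, because simultaneous tones can share the cost of learning the magnitude.
\end{remark}

\begin{remark}\label{rem:memory}\rm
For all stationary fading, (\ref{eq:main}) and Lemma \ref{lem:basic}(c) place $\delta/\Psi(L)$ between $1-o(1)$ and $2+o(1)$. The equivalence (\ref{eq:main3}), however, can fail when neither (i) nor (ii) holds. Let $M=1$. Let Rayleigh magnitudes be constant on consecutive pairs of symbols and independent between pairs, with a random alignment that is the only side information. The bound (\ref{eq:multi}) with $r=2$ gives $J(\eta)\le(\frac34+o(1))\log\eta$, so that $\Psi(L)\le(\frac34+o(1))(\log L)^2/L$. On the other hand, a pair of symbols is one use of the i.i.d.\ two-tone Rayleigh channel, with mean energy $2\nu\eta$ and peak energy at most $2\eta$. Proposition \ref{prop:all} for that channel gives $\delta(1,\nu)\ge(1-o(1))(\log L)^2/L$.
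\end{remark}

\section{Minimum Bit Energy of $M$-ary OOFPSK Signaling}\label{sec:phase}

In the OOFPSK format of \cite{GPV}, the phase of the active tone is part of the input and the decoder observes $\Y_k$. Let $\tilde\delta(M,\nu)$ be the corresponding gap. Define $\tilde J,\tilde J_1,\tilde\Psi$ and $\tilde\Psi_1$ as in Section \ref{sec:model}, but with $Z_k=h_k$. If the receiver knows $h_k$, then $\tilde\delta=0$ \cite[Prop.~11]{GPV}. We consider imperfect knowledge.

\subsection{General Fading and Receiver Side Information}

\begin{proposition}\label{prop:phase}
If $\tilde J$ is not identically zero, then Proposition \ref{prop:main} holds for OOFPSK with $\tilde\delta,\tilde J,\tilde J_1,\tilde\Psi,\tilde\Psi_1$ in place of $\delta,J,J_1,\Psi,\Psi_1$. In unknown i.i.d.\ Rician fading,
\[
\tilde\delta(M,\nu)\sim\frac{(\log L)^2}{(1+\K)L}.
\]
\end{proposition}

\pf Identity (\ref{eq:identity}) holds with the input $(\x^m,\theta^m)$ in place of $\x^m$. Known phases can be removed by rotation. The argument for (\ref{eq:path}) then gives $A_m\ge m\nu\tilde J(\eta)$, and subadditivity of entropy gives $A_m\le m\nu\tilde J_1(\eta)$. For $\nu=1$ we have $A_m/m\to\tilde J(\eta)$.

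The proof of Lemma \ref{lem:Dlower} makes no use of the phases. Lemma \ref{lem:Dupper} applies when the transmitter chooses i.i.d.\ uniform phases. The proof of Lemma \ref{lem:basic}(b) is valid for $\tilde J\not\equiv0$. These are all the facts used to derive Proposition \ref{prop:main} in Appendix \ref{app:main}. In the Rician case $\tilde J(\eta)=\tilde J_1(\eta)=\log(1+\gamma^2\eta)$, and the calculation of Appendix \ref{app:explicit} applies with $\beta=1$. \eop

Phase modulation therefore leaves the leading term in (\ref{eq:rician}) unchanged.

\subsection{Minimum Bit Energy at Zero Spectral Efficiency}

When $M/\nu$ is small, the minimum can be found exactly. For unknown i.i.d.\ Rician fading, it is shown in the proof of \cite[Prop.~11]{GPV} that the OOFPSK capacity satisfies, in our normalization,
\begin{equation}\label{eq:derivs}
\dot C(0)=|d|^2,\qquad \ddot C(0)=\frac{\gamma^4}{\nu}-\frac1M.
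\end{equation}
If $M/\nu>(1+\K)^2$, the second derivative is positive, and the minimum is not at zero spectral efficiency. In the opposite case, the derivatives do not exclude a better operating point away from the origin. The next result excludes it.

\begin{proposition}\label{prop:threshold}
Consider unknown i.i.d.\ Rician fading with $\K>0$. The minimum bit energy of OOFPSK is achieved at zero spectral efficiency if and only if $M/\nu\le(1+\K)^2$, and then
\[
\frac{E_b^r}{N_0}_{\min}=\Big(1+\frac1\K\Big)\log2 .
\]
If $M/\nu\le(1+\K)^2$ and $\K\ge\frac12$, this is also the minimum bit energy over all inputs to (\ref{eq:model}), with arbitrary amplitudes and phases, that satisfy
\begin{equation}\label{eq:fourth}
E|\x_k|\le\snr,\qquad E\{|\x_k|^2\}\le\snr^2/\nu\qquad\text{for all }k.
\end{equation}
\end{proposition}

\pf Assume $N\le(1+\K)^2=\gamma^{-4}$. In view of (\ref{eq:derivs}), and because the channel is memoryless, it suffices to show that the mutual information $I$ of one symbol is less than $|d|^2\snr$. Let
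\[
\chi(y)=1-\frac{\log(1+y)}y=\int_0^1\frac{ty}{1+ty}\ud t.
\]
This function is increasing and strictly concave, with $\chi(0)=0$ and $y\chi'(y)\le\frac14$.

Take a nonzero input satisfying (\ref{eq:fourth}). Write $P=E|\x|=\rho\,\snr$ with $0<\rho\le1$, and put $y=\gamma^2E\{|\x|^2\}/P$. The Gaussian bound on the output entropy, followed by Jensen's inequality under the input law weighted by $|\x|/P$, gives
\[
I\le M\log\Big(1+\frac PM\Big)-E\{\log(1+\gamma^2|\x|)\}
\le P\Big[|d|^2+\gamma^2\chi(y)-\chi\Big(\frac PM\Big)\Big].
\]
By (\ref{eq:fourth}), $P/M\ge\rho^2y/(\gamma^2N)\ge\gamma^2\rho^2y$. Since $\gamma^2<1$, strict concavity gives $\chi(P/M)>\gamma^2\chi(\rho^2y)$. Furthermore,
\[
\chi(y)-\chi(\rho^2y)\le\frac12\log\frac1\rho\le\frac{1-\rho}{2\rho}.
\]
It follows that
\[
I<\snr\Big[\rho|d|^2+(1-\rho)\frac{\gamma^2}2\Big].
\]
The right side equals $|d|^2\snr$ when $\rho=1$, as is the case for OOFPSK. It is at most $|d|^2\snr$ for every $\rho$ when $\K\ge\frac12$. \eop

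\begin{remark}\rm
For $M=1$ and $\kappa=1/\nu$, the constraints (\ref{eq:fourth}) are the second and fourth moment constraints of \cite[Sec.~3.1]{GPV2}. It is conjectured there that, if $\kappa\le(1+\K)^2$ and $\K$ is large enough, the minimum bit energy is achieved at zero spectral efficiency. Proposition \ref{prop:threshold} proves this for all $\K\ge\frac12$. Since (\ref{eq:class}) implies (\ref{eq:fourth}), the same conclusion holds under a PAR limit.
\end{remark}

\section{Conclusion}\label{sec:conc}

We have determined how the minimum bit energy of OOFSK approaches $-1.59$ dB under a PAR limit. The gap is given by a scalar minimization that balances the cost of learning the channel against the energy wasted in its strongest states. The formula covers every fading distribution of finite power, and it covers arbitrary stationary memory when the PAR is fixed. We have also found the smallest gap that any signal with the same bandwidth and PAR can achieve with energy detection. For OOFPSK in Rician fading, we have obtained the exact condition under which zero spectral efficiency is optimal.

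Two questions remain. When neither condition of Proposition \ref{prop:main} holds, the energy-detection gap is determined here only within a factor of two, and Remark \ref{rem:memory} shows that a different formula is needed. Also, we have located the optimal operating point asymptotically in the Rician and unfaded channels, but we have not proved that it is unique for finite $M$ and $\nu$.

\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}

(a) With $R=|\sqrt\eta+n|^2$, we have $\phi(\eta)=2\eta-E\{\log I_0(2\sqrt{\eta R})\}$. For all $z>0$, $\log I_0(z)=z-\frac12\log(2\pi z)+O(1/z)$. The Rice distribution satisfies
\[
E\sqrt{\eta R}=\eta+\tfrac14+O(1/\eta),\quad E\{\log R\}=\log\eta+O(1/\eta),\quad E\{(\eta R)^{-1/2}\}=O(1/\eta).
\]
Substitution gives the expansion of $\phi$. For $\eta\ge1$ we have $\phi(g\eta)\le\log(1+g)+\log\eta$, so dominated convergence gives $J_0(\eta)/\log\eta\to p/2$. Conditioning on the indicator of $\{g>0\}$ and using the Gaussian entropy bound gives $J_1(\eta)\le\log2+p\log(1+\eta/p)$.

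(b) $\Psi$ is nonincreasing because $\Lambda$ is, and the choice $\eta=\sqrt L$ shows that $\Psi(L)\to0$. With $u=L/\eta$,
\begin{equation}\label{eq:uform}
L\Psi(L)=\inf_{u>0}\{uJ(L/u)+L\Lambda(u)\},
\end{equation}
which is nondecreasing in $L$. Since $\Lambda(u)\ge1-u$, we have $\Psi(L)\ge\min\{J(2L)/(2L),\frac12\}>0$. The last assertion holds because $J(\eta)/\eta$ is positive and nonincreasing.

(c) Choose $\eta$ that attains $\Psi_0(L/2)$ within a factor $1+o(1)$. By (b), $\eta\to\infty$. By (a), $J_1(2\eta)/(2\eta)\le(1+o(1))J_0(\eta)/\eta$. Using $2\eta$ in the definition of $\Psi_1(L)$ proves the first inequality, and (b) gives the second. \eop

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

We bound the terms $A_m$ and $D_m$ in (\ref{eq:identity}). The lower bounds are stated for general inputs, since they are used again in Appendix \ref{app:all}. Assume $L\ge5$, and set
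\begin{gather*}
\mu=1-\frac1L,\qquad a=\log(ML),\qquad b=\log\frac{L^3}{\nu},\qquad \tau=a+b=L+4\log L,\\
T(\mathbf r)=\Big(\sum_{i=1}^M(r_i-a)^+-b\Big)^+ .
\end{gather*}

\begin{lemma}\label{lem:A}
Fix the input $\x^m$, and let $w_{k,i}\ge0$ satisfy $\sum_iw_{k,i}=1$ for each $k$. Then
\[
I(\U^m;\Y^m\,|\,S)\ge\sum_{k,i}\big[(1-w_{k,i})J_0(x_{k,i})+w_{k,i}J(x_{k,i})\big].
\]
\end{lemma}

\pf The right side is affine in the weights, so we may assume that they select one tone in each symbol. Let $\eta_k$ be the energy of the selected tone. Denote the selected outputs by $Y'$ and the others by $Y''$.

Given $g^m$, the entries of $Y''$ are independent of each other and of $(Y',S)$. Since conditioning reduces differential entropy, $I(\U^m;Y''|Y',S)$ is at least the sum of $J_0(x_{k,i})$ over the tones that were not selected.

For the selected tones, increase the energies along the path $t\mapsto(\min\{t,\eta_k\})_k$. Apply (\ref{eq:immse}) between consecutive values of the $\eta_k$, treating the outputs that have reached their final energy as side information. This gives
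\begin{equation}\label{eq:path}
I(\U^m;Y'|S)=\int_0^\infty\sum_{k:\,\eta_k>t}\mmse\big(Z_k\,\big|\,S,(V_l(\min\{t,\eta_l\}))_{l=1}^m\big)\ud t\ge\sum_kJ(\eta_k).
\end{equation}
The inequality holds because the observations in (\ref{eq:path}) are a degraded version of $(V_l(t))_{l\in\mathbb Z}$. The chain rule completes the proof. \eop

\begin{lemma}\label{lem:Dlower}
For every input of finite energy,
\[
D_m\ge\mu\sum_{k=1}^mE\{T(\R_k)\}-\frac{me^3\nu}{L^3},
\qquad E\{T(\R_k)\}\ge E\{T(g_k\x_k)\}.
\]
\end{lemma}

\pf Under $Q$ the energies are independent unit exponentials, so
\[
E_Q\{e^{\mu(R_i-a)^+}\}\le1+\frac{e^{-a}}{1-\mu}=1+\frac1M.
\]
Since $b\le2L$, we have $\mu b\ge b-2$. Hence
\[
E_Q\{e^{\mu T}\}\le1+e^{-\mu b}(1+1/M)^M\le1+e^3\nu/L^3.
\]
The first claim follows from the Donsker--Varadhan inequality with $F=\mu\sum_kT(\R_k)$, applied for each value of $S$. The second is Jensen's inequality, because $T$ is convex and nondecreasing and $E\{R_{k,i}|g_k,\x_k\}=g_kx_{k,i}+1$. \eop

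Let $\nu\Delta(s)$ be the value of $D_1$ in the unfaded channel for OOFSK with pulse energy $s$, equiprobable tones and uniform phases.

\begin{lemma}\label{lem:Dupper}
With $\ell=(1-\lambda)^2L$, for all $s\ge0$,
\[
\Delta(s)\le(s-\ell)^++\epsilon_Ls,\qquad \epsilon_L=\frac1{\lambda(1-\lambda)^3L^2}=o\Big(\frac\lambda L\Big).
\]
\end{lemma}

\pf We have $\nu\Delta(s)=\nu s-I(\U;\Y)$. By (\ref{eq:immse}), $\Delta$ is convex, vanishes at zero and has slope at most one. Hence $\Delta(s)\le(s-\ell)^++s\Delta(\ell)/\ell$, and it remains to bound $\Delta(\ell)$.

At pulse energy $\ell$, the capacity per pulse is $E\{\log f(R)\}-\Delta(\ell)$, where $R=|\sqrt\ell+n|^2$. The lower bound in (\ref{eq:sandwich}) therefore gives $\Delta(\ell)\le E\{\log(1+f(R)/N)\}$. Now $f(r)\le e^{-\ell+2\sqrt{\ell r}}\le e^r$, and $\log(1+y)\le y^\lambda/\lambda$ for $y\ge0$. Thus
\[
\Delta(\ell)\le\frac{E\{e^{\lambda(R-L)}\}}{\lambda}
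=\frac{1}{\lambda(1-\lambda)}\exp\Big(\frac{\lambda\ell}{1-\lambda}-\lambda L\Big)
=\frac1{\lambda(1-\lambda)L}.
\]
Division by $\ell$ gives $\epsilon_L$. \eop

We now prove the lower bound in (\ref{eq:main}). For any OOFSK input, Lemma \ref{lem:A} with all weight on the active tones gives $A_m\ge m\nu J(\eta)$. Since $D_m\ge0$,
\begin{equation}\label{eq:low1}
1-\frac{C_{M,\nu}(\nu\eta)}{\nu\eta}\ge\frac{J(\eta)}\eta .
\end{equation}
Also, $T(\R_k)\ge(R_{k,i}-\tau)^+$ for the active tone $i$. For $\eta\ge1$ and $R=|\sqrt{g\eta}+n|^2$, Lemma \ref{lem:Dlower} and Jensen's inequality give
\begin{equation}\label{eq:low2}
1-\frac{C_{M,\nu}(\nu\eta)}{\nu\eta}
\ge\frac{J(\eta)+\mu E\{(R-\tau)^+\}}{\eta}-\frac{e^3}{L^3}
\ge\frac{J(\eta)}\eta+\mu\Lambda\Big(\frac\tau\eta\Big)-\frac{e^3}{L^3}.
\end{equation}
Using (\ref{eq:low1}) for $\eta<1$, we obtain $\delta\ge\min\{J(1),\mu\Psi(\tau)-e^3/L^3\}$. By Lemma \ref{lem:basic}(b), $\Psi(L)\to0$, $\Psi(\tau)\ge(L/\tau)\Psi(L)$ and $\Psi(L)\ge\Psi(1)/L$. The lower bound follows.

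For the upper bound, use i.i.d.\ symbols with equiprobable tones. Subadditivity of entropy gives $A_m\le m\nu J_1(\eta)$. Conditioning on $g^m$ can only increase $D_m$, and it makes the outputs independent, so $D_m\le m\nu E\{\Delta(g\eta)\}$. By Lemma \ref{lem:Dupper},
\begin{equation}\label{eq:up}
1-\frac{C_{M,\nu}(\nu\eta)}{\nu\eta}\le\frac{J_1(\eta)}\eta+\Lambda\Big(\frac\ell\eta\Big)+\epsilon_L.
\end{equation}
Therefore
\[
\delta\le\Psi_1(\ell)+\epsilon_L\le(1-\lambda)^{-2}\Psi_1(L)+o(\lambda/L)=\big(1+(2+o(1))\lambda\big)\Psi_1(L).
\]

If $\nu=1$, then $A_m/m\to J(\eta)$ by (\ref{eq:J}), and (\ref{eq:up}) holds with $J$ in place of $J_1$. This proves (\ref{eq:main2}) for $\nu=1$. For general $\nu$, send a whole block of FSK symbols with probability $\nu$ and a silent block otherwise. Then $C_{M,\nu}(\nu\eta)\ge\nu C_{M,1}(\eta)$, so $\delta(M,\nu)\le\delta(M,1)$.

Finally, Lemma \ref{lem:basic}(b) gives $\Psi_1(L)\sim\Psi(L)$ under (i), since only large $\eta$ matter in (\ref{eq:Psi}). It gives $\Psi(\log M)\sim\Psi(L)$ under (ii). This proves (\ref{eq:main3}). \eop

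\section{Proof of Proposition \ref{prop:explicit}}\label{app:explicit}

(a) Put $\epsilon=\beta(\log L)/L$. Since $\Lambda(u)=\int_0^1(q(t)-u)^+\ud t$, we have the standard identity
\begin{equation}\label{eq:quantile}
\inf_{u>0}\{\epsilon u+\Lambda(u)\}=\int_0^\epsilon q(t)\ud t,
\end{equation}
with the minimum at $u=q(\epsilon)$. We compare it with $\Psi(L)=\inf_u\{uJ(L/u)/L+\Lambda(u)\}$.

The function $\Lambda$ decays faster than every power. Taking $u=L^\alpha$ with $\alpha>0$ arbitrarily small shows that both infima are at most $L^{-1+o(1)}$. A value of $u$ that attains either infimum within a factor $1+o(1)$ must therefore satisfy $\frac12\le u\le L^{o(1)}$. Here we use $\Lambda(u)\ge1-u$ and, for $\Psi$, the fact that $L/u\to\infty$. For such $u$ we have $J(L/u)\sim\beta\log L$, so the two infima are asymptotically equal.

(b) If the magnitudes are known, then $J=J_1=J_0\sim\frac12\log\eta$. If they are not, note that $(Z_k)$ has the same law as $(h_ke^{j\theta_k})$. Conditioning on the phases and applying Szeg\H{o}'s formula for the Gaussian entropy rate gives
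\[
J(\eta)\ge\int_0^1\log(1+\eta\sigma(\omega))\ud\omega\ge(1-o(1))\log\eta,
\]
where $\sigma$ is the spectral density. Since $J_1(\eta)\le\log(1+\eta)$, condition (i) holds with $\beta=1$.

For the Rician law, $\log P(g>u)\sim\log\Lambda(u)\sim-(1+\K)u$. Hence $\int_0^\epsilon q\sim\epsilon\log(1/\epsilon)/(1+\K)$, and (\ref{eq:rician}) follows from (a) and (\ref{eq:main3}).

At an optimal $\eta$, (\ref{eq:low1}) gives $J(\eta)/\eta\le\delta$, so $\eta\ge(1-o(1))(1+\K)L/\log L$. Inequality (\ref{eq:low2}) gives $\Lambda(\tau/\eta)\le L^{-1+o(1)}$, which is the matching upper bound on $\eta$.

(c) The choice $\eta=L$ gives $\Psi(L)\le\phi(L)/L$. By (\ref{eq:main}),
\begin{equation}\label{eq:unfup}
\delta\le\big(1+(2+o(1))\lambda\big)\frac{\phi(L)}L=\frac{\phi(L)}L+L^{-3/2+o(1)}.
\end{equation}
For fixed $c>0$, let $\eta_c=(\sqrt\tau-c\sqrt{\log L})^2=L(1-2c\lambda+O(\lambda^2))$. By Lemma \ref{lem:basic}(a),
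\begin{equation}\label{eq:etac}
\frac{\phi(\eta_c)}{\eta_c}=\big(1+(2c+o(1))\lambda\big)\frac{\phi(L)}L .
\end{equation}
For every $\eta\ge\eta_c$,
\begin{equation}\label{eq:tail}
E\{(R-\tau)^+\}\ge2\sqrt\tau\,P\big(\operatorname{Re}n\ge1+c\sqrt{\log L}\big)=L^{1/2-c^2-o(1)}.
\end{equation}

Fix $c<1$. For $\eta_c\le\eta\le L$, the left side of (\ref{eq:low2}) is at least $\phi(L)/L+L^{-1/2-c^2-o(1)}$. For $L\le\eta\le2\tau$, it is at least $L^{-3/4-o(1)}$, by (\ref{eq:tail}) with $c=\frac12$. For $\eta\ge2\tau$, it is at least $\frac12-o(1)$. All three bounds exceed (\ref{eq:unfup}) for large $L$, so the infimum in (\ref{eq:delta}) is confined to $\eta<\eta_c$. There (\ref{eq:low1}) gives $\delta\ge\phi(\eta_c)/\eta_c$.

Letting $c\uparrow1$ in (\ref{eq:etac}) shows that (\ref{eq:unfup}) holds with equality. This proves (\ref{eq:unfaded}) and, since $\Psi_1(L)\le\phi(L)/L$, the sharpness of the constant $2$. For $c>1$, (\ref{eq:low1}) and (\ref{eq:etac}) exclude $\eta\le\eta_c$, which gives the location of the optimum. \eop

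\section{Proof of Proposition \ref{prop:all}}\label{app:all}

We first prove the lower bound. If $\snr<\nu$, then every $x_{k,i}$ is at most one. Lemma \ref{lem:A} then bounds the capacity by $(1-J_0(1))\snr$, which suffices because $\Psi(L)\to0$. Assume from now on that $\snr\ge\nu$.

For a symbol $\x\ne0$, let $u_\x$ be the unique solution of $\sum_i(u_\x x_i-a)^+=b$, and choose the weights $w_i=(u_\x x_i-a)^+/b$. They sum to one, and $a+w_ib=\max\{a,u_\x x_i\}$. We claim that
\[
T(g\x)=\sum_i(gx_i-a-w_ib)^+\qquad\text{for all }g\ge0.
\]
If $g\le u_\x$, both sides vanish. If $g>u_\x$, the $i$th term on the right equals $(gx_i-a)^+-w_ib$, and summation gives the claim.

With these weights, Lemmas \ref{lem:A} and \ref{lem:Dlower} give
\[
A_m+D_m\ge\mu\,E\Big\{\sum_{k,i:\,x_{k,i}>0}x_{k,i}F(x_{k,i},w_{k,i})\Big\}-\frac{me^3\nu}{L^3},
\]
where
\[
F(\eta,w)=\frac{(1-w)J_0(\eta)+wJ(\eta)}{\eta}+\Lambda\Big(\frac{a+wb}{\eta}\Big).
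\]
Let $F_*$ be the infimum of $F$ over $\eta>0$ and $0\le w\le1$, and note that $F_*\le1$. By (\ref{eq:identity}), the capacity is at most $(1-\mu F_*+e^3/L^3)\snr$.

We next show that, asymptotically, $F_*$ is attained at $w=0$ or $w=1$. Fix $\epsilon\in(0,1)$. By Lemma \ref{lem:basic}(a) and the bound $J(3\eta)-J(\eta)\le\log3$, there is a constant $\bar\eta$ such that
\[
J(3\eta)\le3J_0(\eta)\quad\text{and}\quad J(\eta)\ge(1-\epsilon)J(3\eta)\qquad\text{for }\eta\ge\bar\eta.
\]
If $\eta<\bar\eta$, then $F(\eta,w)\ge J_0(\bar\eta)/\bar\eta\ge\Psi(\tau)$ for large $L$. If $\eta\ge\bar\eta$, put
\[
u=\frac{a+wb}\eta,\qquad\eta_0=\frac au,\qquad\eta_1=\frac\tau u,
\]
so that $\eta=(1-w)\eta_0+w\eta_1$. When $\eta_1\ge3\eta$, the first term of $F$ is at least
\[
\frac{J_0(\eta)}\eta\ge\frac{J(3\eta)}{3\eta}\ge\frac{J(\eta_1)}{\eta_1}.
\]
When $\eta_1<3\eta$, it is at least
\[
(1-\epsilon)\frac{(1-w)J_0(\eta_0)+wJ(\eta_1)}{(1-w)\eta_0+w\eta_1}
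\ge(1-\epsilon)\min\left\{\frac{J_0(\eta_0)}{\eta_0},\frac{J(\eta_1)}{\eta_1}\right\}.
\]
The second term of $F$ equals both $\Lambda(a/\eta_0)$ and $\Lambda(\tau/\eta_1)$. Hence, for large $L$,
\[
F_*\ge(1-\epsilon)\min\{\Psi_0(a),\Psi(\tau)\}.
\]

We have $\Psi(\tau)\sim\Psi(L)$. If $\log M\ge L/4$, then $a\sim\log M$, and so $\Psi_0(a)\sim\Psi_0(\log M)$. If $\log M<L/4$, then $a\le L/2$ for large $L$, and Lemma \ref{lem:basic}(c) gives $\Psi_0(a)\ge(1-o(1))\Psi(L)$. The right side of (\ref{eq:all}) is at least $\Psi_0(1)/L$, so the term $e^3/L^3$ is negligible. Since $\epsilon$ is arbitrary, the lower bound follows.

For the upper bound, OOFSK gives $\delta^*\le(1+o(1))\Psi(L)$ under (i) or (ii). By Lemma \ref{lem:basic}(c), this is enough when $\log M<L/4$. We may therefore assume that $M\to\infty$.

Fix an integer $r$ and form $r$ disjoint groups of $\lfloor M/r\rfloor$ tones. In every symbol interval, send one independent, uniformly chosen tone of energy $\eta$ in each group. This form of multitone FSK (cf.\ \cite{LMZ}) has constant symbol energy $\snr=r\eta$, so it satisfies (\ref{eq:class}).

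Given the input and the phases, the real variable $\sqrt g$ is observed with gain $\sqrt{r\eta}$ in real Gaussian noise of variance $\frac12$. Here the phase of $h$ has been absorbed into $\theta$. Since $g$ and $\theta$ are independent,
\begin{equation}\label{eq:multi}
\frac{A_m}m\le I(\theta;\Y|g,\x)+I(g;\Y|\theta,\x)\le rJ_0(\eta)+\frac12\log(1+2r\eta).
\end{equation}
By Lemma \ref{lem:basic}(a), the right side is $(1+\frac1{rp}+o(1))\,rJ_0(\eta)$ as $\eta\to\infty$.

Given $g^m$, the outputs of all groups and symbols are independent. Lemma \ref{lem:Dupper}, applied to each group with duty factor one, gives
\[
\frac{D_m}{mr\eta}\le\Lambda\Big(\frac{\ell'}\eta\Big)+o\Big(\frac1{\log M}\Big),\qquad \ell'\sim\log M.
\]
We optimize over $\eta$ and use Lemma \ref{lem:basic}(b) to obtain
\[
\delta^*(M,\nu)\le\Big(1+\frac1{rp}+o(1)\Big)\Psi_0(\log M).
\]
Since $r$ is arbitrary, the proof is complete. \eop

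\begin{thebibliography}{99}

\bibitem{Golay} M. J. E. Golay, ``Note on the theoretical efficiency of information reception with PPM,'' \emph{Proc. IRE}, vol.~37, p.~1031, 1949.

\bibitem{Turin} G. L. Turin, ``The asymptotic behavior of ideal $M$-ary systems,'' \emph{Proc. IRE}, vol.~47, pp.~93--94, 1959.

\bibitem{Jacobs} I. Jacobs, ``The asymptotic behavior of incoherent $M$-ary communication systems,'' \emph{Proc. IEEE}, vol.~51, pp.~251--252, 1963.

\bibitem{Pierce} J. N. Pierce, ``Ultimate performance of $M$-ary transmissions on fading channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~12, pp.~2--5, 1966.

\bibitem{Verdu} S. Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, pp.~1319--1343, 2002.

\bibitem{Stark} W. E. Stark, ``Capacity and cutoff rate of noncoherent FSK with nonselective Rician fading,'' \emph{IEEE Trans. Commun.}, vol.~33, pp.~1153--1159, 1985.

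\bibitem{GPV} M. C. Gursoy, H. V. Poor, and S. Verd\'u, ``On-off frequency-shift keying for wideband fading channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, Article ID 98564, 2006. Proposition numbers refer to arXiv:cs/0510075.

\bibitem{Gursoy} M. C. Gursoy, ``On the energy efficiency of orthogonal signaling,'' arXiv:0812.1780, 2008.

\bibitem{GPV2} M. C. Gursoy, H. V. Poor, and S. Verd\'u, ``The noncoherent Rician fading channel -- Part II: Spectral efficiency in the low-power regime,'' \emph{IEEE Trans. Wireless Commun.}, vol.~4, pp.~2207--2221, 2005. Section numbers refer to arXiv:cs/0501067.

\bibitem{ZTM} L. Zheng, D. N. C. Tse, and M. M\'edard, ``Channel coherence in the low-SNR regime,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, pp.~976--997, 2007.

\bibitem{RMZ} S. Ray, M. M\'edard, and L. Zheng, ``On non-coherent MIMO channels in the wideband regime: Capacity and reliability,'' arXiv:cs/0603018, 2006.

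\bibitem{RHG} Z. Rezki, D. Haccoun, and F. Gagnon, ``Capacity of the discrete-time non-coherent memoryless Rayleigh fading channels at low SNR,'' arXiv:0801.0581, 2008.

\bibitem{SH} V. Sethuraman and B. Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' arXiv:cs/0504085, 2005.

\bibitem{LMZ} C. Luo, M. M\'edard, and L. Zheng, ``On approaching wideband capacity using multitone FSK,'' \emph{IEEE J. Select. Areas Commun.}, vol.~23, 2005.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, ``Asymptotic evaluation of certain Markov process expectations for large time, IV,'' \emph{Comm. Pure Appl. Math.}, vol.~36, pp.~183--212, 1983.

\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, pp.~1261--1282, 2005.

\bibitem{HKMM} J. Hamkins, M. Klimesh, R. McEliece, and B. Moision, ``Capacity of the generalized pulse-position modulation channel,'' \emph{IPN Progress Report}, vol.~42-164, pp.~1--6, 2006.

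\bibitem{Jarzyna} M. Jarzyna, L. Kunz, W. Zwoli\'nski, M. Jachura, and K. Banaszek, ``Photon information efficiency limits in deep-space optical communications,'' arXiv:2503.13161, 2025.

\end{thebibliography}

\end{document}
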